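\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\vert{#1}\right\vert}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title[Energy expansion for Landau-de Gennes minimizers]{A Short Proof of the
Energy Expansion for Landau-de Gennes Minimizers on Planar Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golovaty and Montero expanded the energy of planar Landau-de Gennes minimizers
in terms of a core energy and the Hopf differential of the limiting map. We
give an elementary proof of their expansion, based on one interpolation between
loops. The proof needs neither a vortex-ball construction nor decay estimates
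for the limiting map. It identifies the remainder exactly and corrects one
numerical coefficient.
\end{abstract}

\maketitle

This paper gives a new proof of the main theorem of Golovaty and Montero
\cite{GM2}. Let $\Omega\subset\mathbb R^2\cong\mathbb C$ be smooth, bounded and
simply-connected. Write $M$ for the set of real symmetric $3\times3$ matrices of
trace one, with the norm $\abs{v}^2={\rm tr}(v^2)$, and $\cP\subset M$ for the
set of rank-one orthogonal projections. Fix $1\le\beta<3$. The Landau-de Gennes
energy of an $M$-valued map $w$ on a set $A$ is
$$
E_\eps(w,A)=\int_A\left(\frac{\abs{\nabla w}^2}{2}+\frac{W(w)}{\eps^2}\right),
\qquad W(v)=\frac{(1-\abs v^2)^2}{4}-\beta\det v .
$$

Throughout, $u_b:\partial\Omega\to\cP$ is a non-contractible curve,
$\eps_n\to0$, and $u_n$ minimizes $E_{\eps_n}(\cdot,\Omega)$ in
$W^{1,2}(\Omega,M)$ with boundary values $u_b$. As in \cite{GM2}, we are given a
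point $a\in\Omega$ and a map $u$ such that
\begin{equation}\label{conv}
u_n\to u\quad\mbox{in }W^{1,2}(\Omega\setminus B_r(a))\quad\mbox{for every }r>0 .
\end{equation}
Such a limit takes values in $\cP$ and locally minimizes the Dirichlet integral
away from $a$ \cite[Theorem 1.1]{GM1}, so it is a smooth harmonic map in
$\Omega\setminus\{a\}$ \cite{Mo}. This is all we take from \cite{GM1}, and no
result of \cite{GM2} is used. We place $a$ at the origin and write $B_r=B_r(a)$
and $R={\rm dist}(a,\partial\Omega)$.

The \emph{canonical flat map} is $u_0(re^{i\theta})=m_0(\theta)m_0(\theta)^T$,
where $m_0(\theta)=(\cos\frac\theta2,\sin\frac\theta2,0)^T$. The core energy is
$$
I(r,\eps)=\inf\{E_\eps(w,B_r):\ w\in W^{1,2}(B_r,M),\ w=u_0\mbox{ on }\partial B_r\}.
$$
It does not change if $u_0$ is conjugated by a constant rotation. Removing the
logarithmic terms from the core energy and from the energy of $u$, we set
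$$
J(\lambda)=I(\lambda,1)-\frac\pi2\ln\lambda,\qquad
F(r)=\int_{\Omega\setminus B_r}\frac{\abs{\nabla u}^2}{2}-\frac\pi2\ln\frac1r .
$$
The analytic part of our work is the following proposition.

\begin{proposition}\label{renormalized}
The limits $J_0=\lim_{\lambda\to\infty}J(\lambda)$ and $F_0=\lim_{r\to0}F(r)$
exist and are finite, and
$$
E_{\eps_n}(u_n,\Omega)=\frac\pi2\ln\frac1{\eps_n}+J_0+F_0+o(1)
\quad\mbox{as }n\to\infty .
$$
\end{proposition}

The expansion of \cite{GM2} is written in terms of the \emph{current vector}
$j(u)=[u,u_z]$ and the \emph{Hopf differential} $\omega_u={\rm tr}(j(u)^2)$,
where $u_z=\frac12(\partial_1u-i\partial_2u)$. It also involves the function $g$
of the next theorem, which is due to \cite{GM2} and which we reprove. Let
${\bf e}_1,{\bf e}_2,{\bf e}_3$ be the standard basis of $\mathbb R^3$, and put
$$
P={\bf e}_3{\bf e}_3^T,\qquad
\Lambda_k={\bf e}_3{\bf e}_k^T-{\bf e}_k{\bf e}_3^T\ \ (k=1,2),\qquad
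\Lambda_3=[\Lambda_1,\Lambda_2].
$$
The $\Lambda_k$ are mutually orthogonal, anti-symmetric, and satisfy
$\Lambda_k^3=-\Lambda_k$.

\begin{theorem}\label{current}
The function $\omega_u$ is holomorphic in $\Omega\setminus\{a\}$, and its zero
set $Z$ is discrete in $\Omega$. On the universal cover of
$\Omega\setminus(Z\cup\{a\})$ there are a holomorphic $\mu$ with
$-2\mu^2=\omega_u$, a smooth real function $g$, and a smooth $SO(3)$-valued map
$S$ such that
\begin{equation}\label{frame}
u=SPS^T,\qquad j(u)=\mu S\left(\cosh(g)\Lambda_1+i\sinh(g)\Lambda_2\right)S^T .
\end{equation}
They satisfy $-\Delta g=\abs{\omega_u}\sinh(2g)$ and
$[\overline{j(u)},j(u)]=\frac i2\abs{\omega_u}\sinh(2g)S\Lambda_3S^T$. Moreover,
\begin{equation}\label{density}
\frac{\abs{\nabla u}^2}{2}=2\abs{\omega_u}+4\abs{\omega_u}\sinh^2(g),
\end{equation}
so that $g$ is determined by $u$ up to a sign, and
$\int_\Omega\abs{\omega_u}\sinh^2(g)<\infty$.
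\end{theorem}

We can now state the main theorem.

\begin{theorem}\label{main}
For every $0<r\le R$, as $n\to\infty$,
$$
E_{\eps_n}(u_n,\Omega)=I(r,\eps_n)+2\int_{\Omega\setminus B_r}\abs{\omega_u}
+4\int_{\Omega\setminus B_r}\abs{\omega_u}\sinh^2(g)+q(r)+o(1).
$$
The remainder $q(r)$ is independent of $n$, tends to $0$ as $r\to0$, and is
given by
$$
q(r)=\lim_{\rho\to0}\int_{B_r\setminus B_\rho}
\left(\frac{\abs{\nabla u}^2}{2}-\frac1{4\abs{x-a}^2}\right).
$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We have $q(r)=F_0-F(r)$, which tends to $0$ with $r$. By scaling,
\begin{equation}\label{scaling}
I(r,\eps_n)=\frac\pi2\ln\frac r{\eps_n}+J\left(\frac r{\eps_n}\right)
=\frac\pi2\ln\frac r{\eps_n}+J_0+o(1).
\end{equation}
Subtracting this from the expansion in Proposition \ref{renormalized} gives
$$
E_{\eps_n}(u_n,\Omega)-I(r,\eps_n)=\frac\pi2\ln\frac1r+F_0+o(1)
=\int_{\Omega\setminus B_r}\frac{\abs{\nabla u}^2}{2}+q(r)+o(1).
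$$
It remains to insert \eqref{density}.
\end{proof}

In \cite{GM2} the integral containing $\sinh^2(g)$ is printed with the
coefficient $2$ instead of $4$. The two formulas agree when $g\equiv0$. In every
other case the coefficient has to be $4$, as we show in Remark
\ref{coefficient}.

\medskip

The limit $\eps\to0$ in the Landau-de Gennes model has been studied extensively;
see \cite{MZ,Can2} for three-dimensional domains and \cite{CFW} for related
functionals in higher dimensions. In the plane, convergence away from a single
point was established in \cite{GM1} and \cite{Can1}, following the program of
Bethuel, Brezis and H\'elein \cite{BBH}. Canevari \cite{Can1} also showed that
$u$ approaches a closed geodesic along some sequence of shrinking circles.

Two earlier arguments lead to the expansion. The one in \cite{GM2} starts from a
decomposition of the current vector found in \cite{GM1}. It then uses
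Bochner-type estimates and the pole of $\omega_u$ to show that $u$ has a unique
tangent geodesic at $a$. That uniqueness is of independent interest, and we
neither use nor reprove it. The other argument is due to Monteil, Rodiac and Van
Schaftingen \cite{MRvS1}, whose results for general vacuum manifolds contain
Proposition \ref{renormalized}. It rests on the vortex-ball methods of Sandier
\cite{San} and Jerrard \cite{Jer} and on the theory of renormalized energies
developed in \cite{MRvS2}.

Our proof uses minimality in place of these tools. On a circle, a minimizer
either has almost the energy of a closed geodesic, or can be contracted to a
point at a cost proportional to its energy on that circle. This alternative is a
differential inequality for the energy in concentric discs, and integrating it
gives the sharp logarithmic lower bound. The lower bound in turn provides circles
on which $u_n$ is almost a geodesic. One sequence of such circles is enough,
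because $J$ and $F$ are monotone. The same interpolation carries out the
contraction and both comparisons with $I(r,\eps)$.

The individual ingredients have precedents. The core energy, its monotonicity,
and the two-sided comparison with it come from \cite{BBH}; for gluing on
well-chosen annuli see also \cite{AP}. Lower bounds on circles appear in
\cite{Jer}. Our interpolation is a simple one of Luckhaus type \cite{Lu}, and
related constructions are in \cite[Section 4]{MRvS1}. Differential inequalities
obtained by filling in spheres were used for energy improvement in \cite{HKL} and
\cite[Section 4.1]{Can2}. The reduction of harmonic maps into the sphere to the
sinh-Gordon equation is classical, and was brought to this problem in \cite{GM2}.

Section 1 contains the estimates on circles. In Section 2 we prove Proposition
\ref{renormalized}, and in Section 3 we prove Theorem \ref{current}. The Appendix
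verifies two standard facts about the potential and the minimizers.

\section{Estimates on circles}

Let $d(v)={\rm dist}(v,\cP)$. Fix $\delta_0>0$ so small that the nearest point
projection $\Pi$ onto $\cP$ is smooth on $\{d\le\delta_0\}$. At points of $\cP$
its differential is an orthogonal projection, so its operator norm at $v$ is at
most $1+Cd(v)$. We check in the Appendix that
\begin{equation}\label{potential}
W\ge c\,d^2\quad\mbox{on }M,\qquad W\le C\,d^2\quad\mbox{on }\{d\le\delta_0\}.
\end{equation}
The positive constants $c,C$ may change from line to line, but never depend on
$\eps$, $n$ or a variable radius.

A \emph{loop} is a $2\pi$-periodic, $M$-valued map of class $W^{1,2}_{loc}$. Maps
on circles are regarded as loops through the polar angle. For a loop $v$ and
$\eta>0$ set
$$
D(v)=\int_0^{2\pi}\frac{\abs{v'}^2}{2},\qquad
K_\eta(v)=D(v)+\int_0^{2\pi}\frac{W(v)}{\eta^2}.
$$
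If $v$ is the restriction to $\partial B_r(x)$ of a smooth map $w$, then
\begin{equation}\label{polar}
r\frac{d}{dr}E_\eps(w,B_r(x))\ge K_{\eps/r}(v).
\end{equation}
A loop $\gamma$ in $\cP$ has a \emph{lift} $p:[0,2\pi]\to\mathbb S^2$, meaning
that $\gamma=pp^T$, and then $D(\gamma)=\int_0^{2\pi}\abs{p'}^2$. We have
$p(2\pi)=p(0)$ if $\gamma$ is contractible, and $p(2\pi)=-p(0)$ otherwise. In the
second case $p$ has length at least $\pi$, so the Cauchy-Schwarz inequality gives
\begin{equation}\label{geodesic}
D(\gamma)\ge\frac\pi2\qquad\mbox{for non-contractible }\gamma .
\end{equation}
Equality forces $p$ to be half of a great circle run at constant speed. Then
$\gamma$ is conjugate to $u_0$ by a constant rotation.

\begin{lemma}\label{projection}
There are $\eta_0\in(0,1)$ and $C_1>0$ such that, if $\eta\le\eta_0$ and
$K_\eta(v)\le\pi$, then $d(v)\le\delta_0$ everywhere and
$D(\Pi v)\le K_\eta(v)+C_1\sqrt\eta$.
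\end{lemma}

\begin{proof}
By \eqref{potential}, $\int d(v)^2\le C\eta^2$. Since $d$ is $1$-Lipschitz,
$$
\max d(v)^2\le\frac1{2\pi}\int_0^{2\pi}d(v)^2+2\int_0^{2\pi}d(v)\abs{v'}\le C\eta .
$$
For small $\eta$ we therefore have $d(v)\le\delta_0$ and
$\abs{(\Pi v)'}\le(1+C\sqrt\eta)\abs{v'}$.
\end{proof}

The next lemma is the interpolation on which the proof is based.

\begin{lemma}\label{interpolation}
Let $\eta=\eps/r\le\eta_0$, let $v$ be a loop with $K:=K_\eta(v)\le\pi$, and let
$\gamma$ be a loop in $\cP$ homotopic to $\Pi v$. Suppose that $\Pi v$ and
$\gamma$ have lifts $p$ and $m$ with $p\cdot m\ge0$. Let $0<\delta\le1$, and let
$r'$ be either $re^{\delta}$ or $re^{-\delta}$. Then on the annulus $A$ between
$\partial B_r$ and $\partial B_{r'}$ there is a map $w\in W^{1,2}(A,M)$, equal to
$v$ on $\partial B_r$ and to $\gamma$ on $\partial B_{r'}$, such that
$$
E_\eps(w,A)\le C\delta\left(K+D(\gamma)\right)
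+\frac C\delta\left(\|p-m\|_\infty^2+\eta^2K\right).
$$
\end{lemma}

\begin{proof}
At the point $re^{\pm\delta s}e^{i\theta}$, $0\le s\le1$, define
$$
w=NN^T+(1-s)(v-\Pi v),\qquad N=\frac{(1-s)p+sm}{\abs{(1-s)p+sm}} .
$$
The denominator is at least $1/\sqrt2$. Since $\Pi v$ and $\gamma$ are homotopic,
$p$ and $m$ acquire the same sign after one turn, so $w$ is single-valued. We
have
$$
\abs{w_s}\le C\abs{p-m}+d(v),\qquad \abs{w_\theta}\le C(\abs{v'}+\abs{m'}),
\qquad W(w)\le CW(v),
$$
the last by \eqref{potential} and $d(w)\le d(v)\le\delta_0$. Insert these bounds
and $\int d(v)^2\le C\eta^2K$ in
\[
E_\eps(w,A)=\int_0^1\!\!\int_0^{2\pi}\left(\frac{\abs{w_s}^2}{2\delta}
+\frac{\delta\abs{w_\theta}^2}{2}
+\delta e^{\pm2\delta s}\frac{W(w)}{\eta^2}\right)d\theta\,ds . \qedhere
\]
\end{proof}

Its first consequence is the alternative described in the introduction.

\begin{lemma}\label{alternative}
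There is $C_2>0$ with the following property. Let $w$ minimize $E_\eps$ in a disc
$B$ of radius $r$ for its own boundary loop $v$, and let $\eta=\eps/r\le\eta_0$.
Then
$$
K_\eta(v)\ge\frac\pi2-C_1\sqrt\eta\qquad\mbox{or}\qquad
E_\eps(w,B)\le C_2K_\eta(v).
$$
\end{lemma}

\begin{proof}
Suppose the first inequality fails. By Lemma \ref{projection},
$D(\Pi v)<\frac\pi2$, so a lift $p$ of $\Pi v$ has length less than $\pi$. It is
therefore closed, and it stays within spherical distance $\frac\pi2$ of the
constant $m=p(0)$. Thus $p\cdot m\ge0$. Also,
$\|p-m\|_\infty^2\le2\pi D(\Pi v)\le CK_\eta(v)$. Apply Lemma \ref{interpolation}
with $\gamma=mm^T$, $\delta=1$ and $r'=r/e$, and fill the inner disc with the
constant $\gamma$. This competitor has energy at most $CK_\eta(v)$.
\end{proof}

\section{Estimates near the singularity}

For $0<r<R$ let $\gamma_r$ be the restriction of $u$ to $\partial B_r$. This loop
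is non-contractible. Otherwise, filling in $B_r$ would produce a map in
$W^{1,2}(\Omega,\cP)$ with trace $u_b$. In two dimensions such a map exists only
if $u_b$ has a continuous $\cP$-valued extension (see \cite{SU} and
\cite[Section 1]{MRvS1}).

We record three monotonicity properties. By \eqref{geodesic}, $F$ is
non-increasing. Extending competitors by $u_0$, which costs
$\frac\pi2\ln(\lambda'/\lambda)$ on $B_{\lambda'}\setminus B_\lambda$, shows that
$J$ is non-increasing. Finally, $I(r,\eps)=I(1,\eps/r)$ is non-decreasing in $r$,
because $W\ge0$. In particular, $F_0\in(-\infty,\infty]$ and
$J_0\in[-\infty,\infty)$ exist.

Since $J_0$ and $F_0$ do not depend on a choice of subsequence, it suffices to
prove Proposition \ref{renormalized} along a subsequence of any given
subsequence. We may thus assume that
$$
\ell=\lim_{n\to\infty}\left(E_{\eps_n}(u_n,\Omega)-\frac\pi2\ln\frac1{\eps_n}\right)
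$$
exists in $[-\infty,\infty]$. By \eqref{conv} and Fubini's theorem, we may also
assume that for almost every $r\in(0,R)$ we have $u_n\to u$ in
$W^{1,2}(\partial B_r)$, and hence uniformly on $\partial B_r$. We call these
radii \emph{good}.

\begin{lemma}\label{lower}
There is a constant $C$ such that, for each $0<r\le R$ and all large $n$,
$$
E_{\eps_n}(u_n,B_r)\ge\frac\pi2\ln\frac r{\eps_n}-C .
$$
\end{lemma}

\begin{proof}
Fix a good radius $\rho<r/2$. For large $n$ there is $x_n\in B_\rho$ with
$d(u_n(x_n))\ge\delta_0$. If not, $\Pi u_n$ would be continuous on
$\overline{B_\rho}$, while its boundary loop is uniformly close to the
non-contractible loop $\gamma_\rho$. Set
$$
\phi(t)=E_{\eps_n}\left(u_n,B_{\eps_ne^t}(x_n)\right),\qquad
0\le t\le T:=\ln\frac r{2\eps_n}.
$$
These discs lie in $B_r$. The bound $\abs{\nabla u_n}\le C/\eps_n$ from the
Appendix gives $d(u_n)\ge\delta_0/2$ on $B_{c\eps_n}(x_n)$. Hence
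$\phi\ge\phi(0)\ge c$, by \eqref{potential}.

Choose $t_0$ with $e^{-t_0}\le\eta_0$ and $C_1e^{-t_0/2}\le\frac\pi4$. By
\eqref{polar} and Lemma \ref{alternative},
$$
\phi'(t)\ge\min\left\{\frac\pi2-C_1e^{-t/2},\ \frac{\phi(t)}{C_2}\right\}
\qquad\mbox{for }t_0\le t\le T.
$$
The right side is at least $\min\{\frac\pi4,c/C_2\}$. So $\phi\ge\frac\pi2C_2$
from some time $t_1\ge t_0$ on, where $t_1$ is independent of $n$ and $r$. For
$t\ge t_1$ the inequality reads $\phi'\ge\frac\pi2-C_1e^{-t/2}$, and integration
gives $\phi(T)\ge\frac\pi2T-C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{renormalized}]
We proceed in three steps.

\medskip
\noindent{\bf Step 1.} \emph{The numbers $\ell$, $J_0$ and $F_0$ are finite.}

Since $\pi_1(\cP)=\mathbb Z_2$, the loop $\gamma_{R/2}$ is smoothly homotopic to
$u_0$. Use $u$ outside $B_{R/2}$, a fixed homotopy in $B_{R/2}\setminus B_{R/4}$,
and any competitor for $I(R/4,\eps_n)$ in $B_{R/4}$. Minimality of $u_n$ gives
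$E_{\eps_n}(u_n,\Omega)\le I(R/4,\eps_n)+C$, so $\ell\le J_0+C$. On the other
hand, $\ell>-\infty$ by Lemma \ref{lower}. Thus $\ell$ and $J_0$ are finite.
Subtracting the bound of Lemma \ref{lower} from the total energy, we find
\begin{equation}\label{outer}
\limsup_{n\to\infty}E_{\eps_n}(u_n,\Omega\setminus B_r)\le\frac\pi2\ln\frac1r+C
\qquad\mbox{for }0<r\le R.
\end{equation}
Together with \eqref{conv}, this shows that $F_0\le C$.

\medskip
\noindent{\bf Step 2.} \emph{Choice of the circles.}

Let $k(r)=\liminf_nK_{\eps_n/r}(u_n|_{\partial B_r})$. For good $r$ we have
$k(r)\ge D(\gamma_r)\ge\frac\pi2$. By \eqref{polar}, \eqref{outer} and Fatou's
lemma,
$$
\int_0^R\left(k(r)-\frac\pi2\right)\frac{dr}r<\infty .
$$
So there are good radii $r_i\to0$ with $k(r_i)<\pi$ and $k(r_i)\to\frac\pi2$. In
particular, $D(\gamma_{r_i})\to\frac\pi2$. Lifts $p_i$ of $\gamma_{r_i}$ are
bounded in $W^{1,2}(0,2\pi)$, so a subsequence converges weakly and uniformly to
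a path $m$ in $\mathbb S^2$. This path has $m(2\pi)=-m(0)$ and
$\int\abs{m'}^2\le\frac\pi2$. By the equality case of \eqref{geodesic},
$\gamma=mm^T$ is conjugate to $u_0$. Discarding finitely many $i$, choose
$\delta_i\to0$ with
$$
\|p_i-m\|_\infty<\delta_i\le1 .
$$
Note that $\abs{p-m}\le1$ implies $p\cdot m\ge0$ for unit vectors.

\medskip
\noindent{\bf Step 3.} \emph{We have $\abs{\ell-J_0-F(r_i)}\le C\delta_i$ for
every $i$.}

Fix $i$ and write $r=r_i$, $\delta=\delta_i$. For the upper bound, keep $u$
outside $B_r$. Join $v=\gamma_r$ to $\gamma$ on $B_r\setminus B_{re^{-\delta}}$
by Lemma \ref{interpolation}, at a cost of at most $C\delta+o(1)$. Fill the
remaining disc with any map having boundary values $\gamma$. Minimality of $u_n$
and $I(re^{-\delta},\eps_n)\le I(r,\eps_n)$ give
$$
E_{\eps_n}(u_n,\Omega)\le I(r,\eps_n)
+\int_{\Omega\setminus B_r}\frac{\abs{\nabla u}^2}2+C\delta+o(1).
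$$

For the lower bound, pass to a subsequence along which the loops
$v_n=u_n|_{\partial B_r}$ satisfy $K_{\eps_n/r}(v_n)\le\pi$. They converge
uniformly to $\gamma_r$. So for large $n$ the loop $\Pi v_n$ is non-contractible
and has a lift within distance $\delta$ of $m$. Lemma \ref{interpolation} extends
$u_n|_{B_r}$ to $B_{re^\delta}$ with boundary values $\gamma$, whence
$$
I(r,\eps_n)\le I(re^\delta,\eps_n)\le E_{\eps_n}(u_n,B_r)+C\delta+o(1).
$$
Outside $B_r$ we use $W\ge0$ and \eqref{conv}, and obtain
$$
E_{\eps_n}(u_n,\Omega)\ge I(r,\eps_n)
+\int_{\Omega\setminus B_r}\frac{\abs{\nabla u}^2}2-C\delta-o(1).
$$
Since $J_0$ is finite, \eqref{scaling} applies, and the two bounds prove Step 3.
Letting $i\to\infty$, we conclude that $\ell=J_0+F_0$.
\end{proof}

\section{Estimates away from the singularity}

\begin{proof}[Proof of Theorem \ref{current}]
Locally $u=pp^T$ with $p$ a harmonic map into $\mathbb S^2$, so $p_{z\bar z}$ is
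parallel to $p$. Extending the dot product bilinearly to $\mathbb C^3$, we have
$$
j(u)=pp_z^T-p_zp^T,\qquad \omega_u=-2p_z\cdot p_z,\qquad
\frac{\abs{\nabla u}^2}2=\abs{\nabla p}^2=4\abs{p_z}^2 .
$$
Since $p_z\cdot p_{z\bar z}=0$, the function $\omega_u$ is holomorphic. In polar
coordinates,
\begin{equation}\label{hopf}
2\,{\rm Re}(z^2\omega_u)=\abs{p_\theta}^2-r^2\abs{p_r}^2,\qquad
2\abs{z^2\omega_u}\le\abs{p_\theta}^2+r^2\abs{p_r}^2 .
\end{equation}
The finiteness of $F_0$ says that
\begin{equation}\label{finite}
\int_0^R\left(\left(D(\gamma_r)-\frac\pi2\right)
+\int_0^{2\pi}r^2\abs{p_r}^2d\theta\right)\frac{dr}r<\infty .
\end{equation}
Both terms are non-negative, so both tend to zero along some sequence of radii
$r\to0$. Computing the Laurent coefficients of $z^2\omega_u$ on these circles, we
see from \eqref{hopf} that those of negative order vanish and that the constant
one has real part $\frac18$. Thus $z^2\omega_u$ is holomorphic in $\Omega$ and
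not identically zero, and $Z$ is discrete.

On the universal cover of $\Omega\setminus(Z\cup\{a\})$, choose $p$ globally,
together with a holomorphic $\mu$ such that $\mu^2=p_z\cdot p_z$. Write
$p_z/\mu=X+iY$ with real vectors $X,Y$. They are orthogonal to $p$, and
$\abs X^2-\abs Y^2=1$, $X\cdot Y=0$. Define $f_1=X/\abs X$, $f_2=p\times f_1$ and
$\sinh(g)=Y\cdot f_2$. Then
\begin{equation}\label{pz}
p_z=\mu\left(\cosh(g)f_1+i\sinh(g)f_2\right).
\end{equation}
If $S$ is the matrix with columns $f_1,f_2,p$, then
$S\Lambda_kS^T=pf_k^T-f_kp^T$ for $k=1,2$. This proves \eqref{frame}, and the
formula for $[\overline{j(u)},j(u)]$ follows at once. Also,
$4\abs{p_z}^2=4\abs\mu^2\cosh(2g)=2\abs{\omega_u}(1+2\sinh^2(g))$, which is
\eqref{density}. By \eqref{hopf},
$$
4\abs{\omega_u}\sinh^2(g)=\abs{\nabla p}^2-2\abs{\omega_u}\le2\abs{p_r}^2,
$$
and the right side is integrable on $\Omega$ by \eqref{finite} and \eqref{conv}.

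Finally, let $\alpha=(f_1)_z\cdot f_2$. Differentiating \eqref{pz} in $\bar z$
and taking the $f_2$ component gives $\bar\alpha+ig_{\bar z}=0$, that is,
$\alpha=ig_z$. Therefore
\begin{equation}\label{df}
(f_1)_z=ig_zf_2-\mu\cosh(g)p,\qquad (f_2)_z=-ig_zf_1-i\mu\sinh(g)p .
\end{equation}
As $(f_1)_{z\bar z}\cdot f_2$ is real,
$$
g_{z\bar z}={\rm Im}\,\alpha_{\bar z}
={\rm Im}\left((f_1)_z\cdot(f_2)_{\bar z}\right)=-\abs\mu^2\cosh(g)\sinh(g).
$$
This is the equation $-\Delta g=\abs{\omega_u}\sinh(2g)$.
\end{proof}

\begin{remark}\label{coefficient}
The normalization $\Lambda_k^3=-\Lambda_k$, used also in \cite{GM2}, gives
$\abs{\Lambda_k}^2=2$. Any representation \eqref{frame} then implies
$\frac14\abs{\nabla u}^2=\abs{j(u)}^2=\abs{\omega_u}\cosh(2g)$, so our $g$ is
that of \cite{GM2} up to a sign. Suppose the expansion of Theorem \ref{main} also
held with $2$ in place of $4$ and with some remainder tending to $0$ with $r$.
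Subtracting the two expansions would give
$\int_{\Omega\setminus B_r}\abs{\omega_u}\sinh^2(g)\to0$ as $r\to0$, and so
$g\equiv0$. By \eqref{df}, $f_2$ would be constant. Then $u$, and hence $u_b$,
would take all its values in one closed geodesic of $\cP$.
\end{remark}

\section{Appendix}

We first verify \eqref{potential}. Let $\sigma_2,\sigma_3$ be the second and
third elementary symmetric functions of the eigenvalues of $v\in M$. Then
$$
W(v)=\sigma_2^2-\beta\sigma_3
=\left(1-\frac\beta3\right)\sigma_2^2+\frac\beta3\left(\sigma_2^2-3\sigma_3\right).
$$
Since ${\rm tr}(v)=1$, Newton's inequality gives $\sigma_2^2\ge3\sigma_3$. Hence
$W\ge0$, with equality exactly when $\sigma_2=\sigma_3=0$, that is, on $\cP$.
Near $\cP$, write the eigenvalues as $1-s-t,s,t$ with $s,t$ small. Then
$$
d(v)^2=(s+t)^2+s^2+t^2,\qquad W(v)=s^2+t^2+(2-\beta)st+O(d(v)^3),
$$
and the last quadratic form is positive definite. At infinity,
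$W(v)=\frac14\abs v^4+O(\abs v^3)$. These facts and compactness give
\eqref{potential}.

Next we prove the gradient bound used in Lemma \ref{lower}. Outside a large ball
of $M$ centered at one third of the identity and containing $\cP$, the potential
is strictly increasing along rays from the center. Projection onto this ball does
not increase the Dirichlet integral, so every minimizer $u_n$ takes its values in
the ball. The Euler-Lagrange equation then shows that $u_n$ is smooth in $\Omega$
and that $\abs{\Delta u_n}\le C\eps_n^{-2}$. The interior gradient estimate for
Poisson's equation on discs of radius $\eps_n$ gives
$\abs{\nabla u_n(x)}\le C/\eps_n$ whenever
${\rm dist}(x,\partial\Omega)\ge\eps_n$.

\end{document}
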